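\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\xb}{\bar{x}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Nr}{\mathcal{N}}

\begin{document}

\title{Signaling Costs Over Time: Uniqueness and a Sharp Existence Threshold\\ for Dynamic Oligopoly with Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamic Cournot game of Bonatti, Cisternas and Toikka, in which firms have private Gaussian costs and observe only a noisy market price. A symmetric linear equilibrium is known to exist when the signal-to-noise ratio is small. Is it unique, and what happens when the ratio is large? We answer both questions for every number of firms, every discount rate and every finite horizon. Among symmetric linear strategies with bounded coefficients, there is exactly one equilibrium below a critical signal-to-noise ratio, and there is none at or above it. With $n$ firms, discount rate $r$ and horizon $T$, the critical ratio equals $\max\{r,1/T\}/(n-1)$ up to absolute constants. We also prove a version of this dichotomy for the infinite horizon.
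\end{abstract}

\section{Introduction}

Firms in a young industry seldom know each other's costs, and often cannot see each other's output. What they do see is the price. A low price may reflect weak demand, or it may reflect efficient rivals who are producing a lot. Each firm learns from the price, and each knows that its own output affects what the others learn.

Consider a manufacturer competing in a newly opened market. If it expands today, the price falls. Its rivals attribute part of the fall to low costs elsewhere in the industry, and they hold back tomorrow. This is worth most to a manufacturer whose costs really are low, since it expects to sell the most. So the attempt to influence beliefs makes output more sensitive to costs. That makes the price more informative, rivals react to it more strongly, and the incentive to influence beliefs grows again.

Bonatti, Cisternas and Toikka~\cite{BCT} introduced a continuous-time model of this situation. They characterized its symmetric linear Markov equilibria by a boundary value problem, and proved existence under a sufficient condition that limits how informative the price can be. The feedback just described raises two questions that their results leave open. Can it sustain several equilibria, some with mild signaling and some with intense signaling? And for exactly which markets is there an equilibrium at all? We settle both.

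\subsection{A Simple Example.}
Suppose that there are many firms and no discounting. Let $\kappa$ be the variance of the rivals' total cost divided by the variance rate of the demand noise. As we show below, candidate equilibria are indexed by one number $L$, the logarithm of the factor by which a firm's uncertainty about its rivals shrinks during the game. In the many-firm limit, candidate $L$ begins with a sensitivity of output to cost equal to $1/(2-L)$. It lasts for a time $T$ given by
\[ \kappa T=2\sinh L+2L-2L^2 . \]
The sensitivity explodes at $L=2$, so no equilibrium lasts longer than $(2\sinh 2-4)/\kappa\approx 3.25/\kappa$. Also, the right-hand side is increasing, so every shorter horizon has exactly one equilibrium. The second fact is a close call. The derivative is $2\cosh L+2-4L$, and the negative term reaches almost $90\%$ of the positive ones.

\subsection{Our Results.}
Our main result is that the example is typical. For every $n\ge2$, $r\ge0$ and $T<\infty$ there is a threshold $\kappa^*$ such that the game has exactly one symmetric linear equilibrium if $\kappa<\kappa^*$ and none otherwise (Theorem~\ref{thm:main}). We then show that
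\[ \max\{r,2/T\}\le\kappa^*\le 294\max\{r,1/T\}, \]
and that the initial sensitivity of output to cost diverges at the threshold (Theorem~\ref{thm:size}). Thus a restriction of the kind imposed in~\cite{BCT} is necessary. Theorem~\ref{thm:inf} treats the infinite horizon.

To prove these results we measure time by the posterior variance. The first-order conditions then become a planar differential equation, which we solve backward from the end of the game. This equation preserves order, and every solution with bounded coefficients satisfies the firms' second-order conditions. The main step is to show that a candidate which reveals more information also takes longer, although it reveals information faster. We do this by constructing an explicit invariant region for the linearized equation. Discounting enters only as a contraction that preserves the region, so one construction covers all discount rates.

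\subsection{Related work}
The model, the representation of linear strategies through the public belief, and the reduction of equilibrium to a boundary value problem are due to Bonatti, Cisternas and Toikka~\cite{BCT}. Their existence theorem uses a shooting argument, and requires the signal-to-noise ratio to lie below an $n$-dependent bound of order $\max\{r,1/T\}$. We rederive the reduction in different coordinates, both to keep the paper self-contained and to cover measurable coefficients. To our knowledge, neither uniqueness nor the exact existence region has been established before.

Signaling and signal jamming in oligopoly were studied earlier in models with few periods~\cite{Riordan,FT,Mailath}. Boundary value problems that couple learning and incentives also arise in the private-monitoring games of Cisternas and Kolb~\cite{CK}, whose general existence theorem likewise restricts the horizon.

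A parallel literature concerns informed trading~\cite{Kyle}. Back, Cao and Willard~\cite{BCW} determine when a linear equilibrium exists with several informed traders, and Choi and Larsen~\cite{CL} recently proved existence in the discrete-time version. In those models the manipulated belief is that of a competitive market maker. Here it is held by the other strategic players.

Our tools are classical: the Kalman--Bucy filter~\cite{LS}, Kamke's comparison principle for cooperative systems~\cite{Smith}, and the Legendre--Jacobi method of completing the square in a quadratic functional.

\section{Model}\label{sec:model}

There are $n\ge2$ firms, time runs over $[0,T]$, and payoffs are discounted at rate $r\ge0$. Firm $i$ privately knows its margin $\theta^i$, which is the demand intercept minus its marginal cost. The margins are i.i.d.\ Gaussian with variance $g>0$. Firm $i$ produces at rate $Q^i_t\in\mathbb{R}$. Demand is linear and subject to Brownian shocks, so observing the price amounts to observing
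\[ dX_t=\sum_j Q^j_t\,dt+\sigma\,dZ_t , \]
where $\sigma>0$ and $Z$ is a Brownian motion independent of the margins. Firm $i$ sees only $\theta^i$ and $X$, and it maximizes
\[ \Ex\int_0^T e^{-rt}\,Q^i_t\Big(\theta^i-\sum_jQ^j_t\Big)dt . \]
Throughout we write
\[ \kappa=(n-1)g/\sigma^2,\qquad R=r/\kappa,\qquad N=n+1 . \]

\subsection{Linear Strategies}
A \emph{symmetric linear profile} has the form
\[ Q^i_t=a_t\theta^i+U_t,\qquad U_t=\delta_t+\int_0^tf(t,s)\,dX_s , \]
where $a,\delta,f$ are deterministic, measurable and bounded. We identify profiles whose coefficients agree almost everywhere. This class contains the linear Markov profiles with continuous coefficients that arise from the boundary value problem of~\cite{BCT}.

Against such a profile, firm $i$ can subtract from $X$ its own output and its rivals' public terms $U$. What remains is $X^i_t=\int_0^ta_s\sum_{j\ne i}\theta^j\,ds+\sigma Z_t$, which the firm cannot influence. Let $\F^i$ be the filtration generated by $\theta^i$ and $X^i$. A deviation is any square-integrable $\F^i$-progressive output process, linear or not. By an \emph{equilibrium} we mean a symmetric linear profile from which no firm has a profitable deviation.

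\subsection{Beliefs}
Let $\F$ be the filtration of $X$. Put $\mu_t=\Ex[\theta^i\mid\F_t]$ and $k_t=\mathrm{Var}(\sum_j\theta^j\mid\F_t)/(n\sigma^2)$. The Kalman--Bucy equations are
\begin{equation}\label{eq:filter}
d\mu_t=a_tk_t\big(dX_t-n(a_t\mu_t+U_t)\,dt\big),\qquad \frac{dk_t}{dt}=-na_t^2k_t^2,\qquad k_0=g/\sigma^2 .
\end{equation}
Solving the second equation gives
\begin{equation}\label{eq:x}
k_t=\frac{\kappa x_t}{n-x_t},\qquad\text{where}\qquad \frac1{x_t}=1+\kappa\int_0^ta_s^2\,ds .
\end{equation}
The number $x_t\in(0,1]$ is the fraction that remains of a firm's initial variance about its rivals' total margin.

\section{Analyzing Incentives on the Information Clock}\label{sec:clock}

We use $\ell=-\log x$ as our clock and write $\xb=1-x$. Incentives are determined from the end of the game, so \emph{a dot denotes $-d/d\ell$}. In particular $\dot x=x$.

\subsection{Candidates}
The state consists of two numbers $u$ and $q$, which vanish when firms are myopic. Define
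\[ D=1+x-u,\qquad \chi=\frac{1+q}{N},\qquad E=n\xb-D,\qquad \rho=\frac{RD^2}{x}. \]
For $L>0$, \emph{candidate $L$} is the solution, for $\ell\le L$, of
\begin{equation}\label{eq:ode}
\dot u=S-\rho u,\qquad \dot q=G-\rho q,\qquad u(L)=q(L)=0,
\end{equation}
where
\[ S=\chi(u+n-1)-xq=x+\chi E,\qquad G=\chi q+(n-1)\chi^2=\chi(2n\chi-1). \]

\begin{definition}
We call $L$ \emph{admissible} if candidate $L$ exists and has $D>0$ on all of $[0,L]$. Its \emph{duration} is then $\tau(L,R)=\int_0^LD^2e^{\ell}\,d\ell$.
\end{definition}

A candidate stays bounded while $D$ is positive, so it can fail only by reaching $D=0$. All proofs are in the appendices.

\begin{lemma}\label{lem:bounds}
On any interval $[\ell_0,L]\subseteq[0,L]$ on which $D>0$,
\[ 0\le(n-x)q\le u<1+x\qquad\text{and}\qquad (n-x)\chi\le1-D/N . \]
In particular $D\le2$, $(n-1)\chi<1$ and $\xb\chi<1/n$.
\end{lemma}

\subsection{From Candidates to Equilibria}

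\begin{lemma}\label{lem:bijection}
Equilibria are in one-to-one correspondence with admissible $L$ such that $\tau(L,R)=\kappa T$. The equilibrium corresponding to $L$ is
\begin{equation}\label{eq:strategy}
Q^i_t=a_t\theta^i-\beta_t\mu_t,\qquad a=\frac1D,\qquad\beta=\frac{(n-x)\chi}{D},\qquad \kappa\,dt=D^2e^\ell\,d\ell .
\end{equation}
\end{lemma}

Equation~\eqref{eq:ode} expresses the first-order conditions. Their sufficiency needs an argument, because output today raises the return to output tomorrow and a firm's payoff need not be concave. It turns out that the inequality $D>0$, which keeps the coefficients bounded, also implies concavity.

\section{Solving for the Equilibrium}\label{sec:solve}

It remains to count the admissible solutions of $\tau(L,R)=\kappa T$. We first identify the admissible set.

\begin{lemma}\label{lem:order}
For each $R\ge0$ the admissible $L$ form an interval $(0,L^*(R))$ with $0<L^*(R)\le\infty$. Both $L^*(R)$ and $\tau(L,R)$ are nondecreasing in $R$. For admissible $L$ we have $\partial_Lu>0$ and $\partial_Lq>0$ at every $\ell\in[0,L]$.
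\end{lemma}

Raising $L$ therefore has two effects on the duration. There is more information to reveal, but $D$ falls and so each unit is revealed sooner. The first effect always wins.

\begin{lemma}\label{lem:duration}
The duration $\tau(L,R)$ is strictly increasing in $L$ on $(0,L^*(R))$.
\end{lemma}

The proof compares two neighboring candidates, working backward from the end. It shows that their gaps in $u$ and $q$ never exceed explicit multiples of their gap in remaining time. The former are positive by Lemma~\ref{lem:order}, so the latter cannot change sign.

Let $\Theta_n(R)=\sup_{L<L^*(R)}\tau(L,R)\in(0,\infty]$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $r\ge0$ and $0<T<\infty$. The game has exactly one equilibrium if $\kappa T<\Theta_n(r/\kappa)$, and it has none otherwise. This condition is equivalent to $\kappa<\kappa^*$, for a threshold $\kappa^*=\kappa^*(n,r,T)$ that is nondecreasing in $r$ and nonincreasing in $T$.
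\end{theorem}

\section{The Size of the Threshold}\label{sec:size}

Theorem~\ref{thm:main} determines $\kappa^*$ through the initial value problem~\eqref{eq:ode}. We now show that it is finite and find its order of magnitude.

\begin{theorem}\label{thm:size}
The threshold has the following properties.
\begin{enumerate}
\item[(a)] $\max\{r,2/T\}\le\kappa^*\le294\max\{r,1/T\}$ for every $n\ge2$.
\item[(b)] As $\kappa\uparrow\kappa^*$, the initial coefficient $a_0$ of the equilibrium tends to infinity.
\item[(c)] If $r=0$, then $T\kappa^*\to2\sinh2-4$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The upper bound comes from two conflicting requirements. Signaling makes firms at least as responsive to their costs as myopic firms, so a large $\kappa$ forces a great deal of learning. But the incentive to signal grows with the discounted amount of learning still to come, and it must stay bounded. We have not tried to optimize the constant $294$.

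\section{Extensions and Future Directions}\label{sec:ext}

Now let $T=\infty$ and $r>0$. Here we consider profiles $Q^i_t=a_t\theta^i-\beta_t\mu_t$ with $a$ and $\beta$ bounded on $[0,\infty)$, and deviations with $\Ex\int_0^\infty e^{-rt}(Q^i_t)^2dt<\infty$. We call an equilibrium of this form a \emph{bounded Markov equilibrium}. Let $R_n=\inf\{R:\Theta_n(R)=\infty\}$. Theorem~\ref{thm:size}(a) gives $1/294\le R_n\le1$.

\begin{theorem}\label{thm:inf}
The infinite-horizon game has at most one bounded Markov equilibrium. It has one if $r>R_n\kappa$, and none if $r<R_n\kappa$.
\end{theorem}

Our results concern symmetric linear profiles with bounded coefficients. They do not exclude equilibria that are asymmetric, are nonlinear, or have unbounded coefficients. Above the threshold, any equilibrium of the market must be of some such kind. Does one exist, and what does it look like?

\appendix

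\section{Appendix: Proofs from Section~\ref{sec:clock}}

We use two auxiliary variables, $v=u-(n-x)q$ and $w=u-\xb q$. From the definitions and~\eqref{eq:ode},
\begin{align}
1-(n-x)\chi&=(D+v)/N,\label{eq:id}\\
\dot v&=(\chi-\rho)v+(n-1)\chi\,\big(1-(n-x)\chi\big),\label{eq:v}\\
\dot w&=(\chi-\rho)w+(n-1)\chi\,(1-\xb\chi),\label{eq:w}\\
\dot q&=(\chi-\rho)q+(n-1)\chi^2.\label{eq:q}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Equation~\eqref{eq:q} and $q(L)=0$ give $q\ge0$, so $\chi>0$. After substituting~\eqref{eq:id}, equation~\eqref{eq:v} is linear in $v$ with the positive forcing term $(n-1)\chi D/N$. Hence $v\ge0$. This gives $(n-x)q\le u$, and by~\eqref{eq:id} it gives $(n-x)\chi\le1-D/N$. The inequality $u<1+x$ restates $D>0$. The last claims follow from $u\ge0$, $n-x\ge n-1$ and $n-x\ge n\xb$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bijection}]
\emph{Step 1: the effect of a deviation.} Fix a symmetric linear profile, and let firm $i$ add a process $\zeta$ to its output. The resulting change in $U$ solves $\Delta U_t=\int_0^tf(t,s)(\zeta_s+(n-1)\Delta U_s)\,ds$. Hence $\Delta U_t=\int_0^tK(t,s)\zeta_s\,ds$ for a bounded deterministic kernel $K$. The firm's payoff changes by exactly
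\[ \Ex\int_0^Te^{-rs}\Gamma_s\zeta_s\,ds-\Ex\,I(\zeta), \]
where
\begin{align*}
\Gamma_s&=\Ex\Big[\theta^i-Q^i_s-\sum_jQ^j_s-(n-1)\int_s^Te^{-r(t-s)}K(t,s)Q^i_t\,dt\ \Big|\ \F^i_s\Big],\\
I(\zeta)&=\int_0^Te^{-rt}\big(\zeta_t^2+(n-1)\zeta_t\,\Delta U_t\big)dt .
\end{align*}
So $\Gamma=0$ almost everywhere is necessary for equilibrium. Together with $I\ge0$ it is sufficient.

\emph{Step 2: every equilibrium is Markov.} Without deviations, $\F^i_s$ is generated by $\theta^i$ and $\F_s$. Let $\bar Q_t=a_t\mu_t+U_t$. Conditioning $\Gamma_s=0$ on $\F_s$ gives
\[ N\bar Q_s+(n-1)\int_s^Te^{-r(t-s)}K(t,s)\,\Ex[\bar Q_t\mid\F_s]\,dt=\mu_s . \]
Let $\bar a$ be the bounded solution of the deterministic Volterra equation
\begin{equation}\label{eq:volterra}
N\bar a_s+(n-1)\int_s^Te^{-r(t-s)}K(t,s)\,\bar a_t\,dt=1 .
\end{equation}
Since $\mu$ is a martingale, $\epsilon_s=\Ex|\bar Q_s-\bar a_s\mu_s|$ satisfies $\epsilon_s\le C\int_s^T\epsilon_t\,dt$. It vanishes by Gronwall's inequality. Thus $U_t=-\beta_t\mu_t$ with $\beta=a-\bar a$. Both sides are affine functionals of $X$, whose law is equivalent to that of $\sigma Z$. So they have the same coefficients, and the identity also holds after a deviation, with $\mu$ computed from~\eqref{eq:filter}.

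\emph{Step 3: the first-order conditions.} Consider any profile with $U=-\beta\mu$. By~\eqref{eq:filter}, a deviation $\zeta$ shifts $\mu$ by an amount $\pi$ satisfying
\begin{equation}\label{eq:pi}
d\pi/dt=ak\big(\zeta-(na-\beta)\pi\big),\qquad\pi_0=0,\qquad\Delta U=-\beta\pi .
\end{equation}
Since $k_t/k_s=\exp(-n\int_s^ta^2k)$, this gives
\[ e^{-r(t-s)}K(t,s)=-a_s\beta_tk_t\,\mathcal E(s,t),\qquad \mathcal E(s,t)=\exp\int_s^t(ak\beta-r). \]

Let $\bar\theta$ be the average margin and let $d_s=\theta^i-\mu_s$. The difference $\theta^i-\bar\theta$ is independent of $(\bar\theta,X)$ and has variance $(n-1)g/n$. Given $\F_s$, the variance of $\bar\theta$ is $\sigma^2k_s/n$. Gaussian projection and~\eqref{eq:x} give $\Ex[\bar\theta-\mu_s\mid\F^i_s]=x_sd_s/n$. By~\eqref{eq:filter}, $\Ex[\bar\theta-\mu_t\mid\F^i_s]=(k_t/k_s)\,x_sd_s/n$ for $t\ge s$. Using~\eqref{eq:x} again,
\[ \Ex[\theta^i-\mu_t\mid\F^i_s]=\frac{n-x_s}{n-x_t}\,d_s,\qquad
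\Ex[Q^i_t\mid\F^i_s]=(a_t-\beta_t)(\mu_s+d_s)+\beta_t\frac{n-x_s}{n-x_t}\,d_s . \]
Define
\begin{equation}\label{eq:integrals}
v_s=(n-1)\int_s^T\mathcal E(s,t)\,k_t\beta_t(a_t-\beta_t)\,dt,\qquad
q_s=(n-1)\int_s^T\mathcal E(s,t)\,\frac{k_t\beta_t^2}{n-x_t}\,dt,
\end{equation}
and put $u=v+(n-x)q$ and $D=1+x-u$. Substituting into $\Gamma$ yields
\begin{equation}\label{eq:gamma}
\Gamma=\big[1-N(a-\beta)+av\big]\,\mu+\big[1-aD\big]\,d .
\end{equation}

In an equilibrium the first bracket vanishes by~\eqref{eq:volterra}. The second then vanishes because $d_s$ has positive variance. So $aD=1$ almost everywhere. As $a$ is bounded, $D$ is continuous and $D_T>0$, we have $D>0$ on $[0,T]$. The first bracket and~\eqref{eq:id} now give $\beta=a(n-x)\chi$. By~\eqref{eq:x},
\[ d\ell/dt=\kappa a^2x=(n-x)ka^2 . \]
Differentiating~\eqref{eq:integrals} and changing the clock gives~\eqref{eq:v} and~\eqref{eq:q}, which together are equivalent to~\eqref{eq:ode}. Hence $L=-\log x_T$ is admissible, \eqref{eq:strategy} holds, and $\tau(L,R)=\kappa T$.

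Conversely, given such an $L$, define $a$ and $\beta$ by~\eqref{eq:strategy}. Solving~\eqref{eq:filter} for $\mu$ shows that this is a symmetric linear profile. By~\eqref{eq:x} its variance ratio is $x=e^{-\ell}$, so distinct $L$ give distinct profiles. Integrating~\eqref{eq:v} and~\eqref{eq:q} recovers~\eqref{eq:integrals}. Both brackets in~\eqref{eq:gamma} therefore vanish.

\emph{Step 4: the second-order condition.} It remains to show that this profile has $I(\zeta)\ge0$ for every path $\zeta\in L^2[0,T]$. Put $\eta=\zeta/a$ and $z=(n-x)\pi$. Then~\eqref{eq:pi} gives
\[ \frac{dz}{d\ell}=\eta-(1-\chi)z,\qquad z(0)=0,\qquad
\kappa I=\int_0^Le^{\ell-rt}\big(\eta^2-(n-1)\chi z\eta\big)d\ell . \]
For $\ell>0$ let $\xi=w/\xb\ge0$ and $\lambda=\xi+(n-1)\chi>0$. Equation~\eqref{eq:w} and the definitions give
\[ \dot\xi+(\rho+1-2\chi)\xi=(1/\xb-\chi)\lambda,\qquad 2(1/\xb-\chi)=\lambda+D/\xb . \]
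Let $V=\frac12e^{\ell-rt}\xi z^2$. Since $r\,dt/d\ell=\rho$, these identities imply
\begin{equation}\label{eq:square}
e^{\ell-rt}\big(\eta^2-(n-1)\chi z\eta\big)-\frac{dV}{d\ell}
=e^{\ell-rt}\Big[\Big(\eta-\frac{\lambda z}2\Big)^2+\frac{\lambda D}{4\xb}\,z^2\Big]\ge0 .
\end{equation}
Near $\ell=0$ we have $\xi=O(1/\ell)$, and $z^2=o(\ell)$ by Cauchy--Schwarz. So $V(0+)=0$, and integrating gives $\kappa I\ge V(L)\ge0$.
\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:solve}}

Write $j=(n-1)/N$.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Use the coordinates $(w,q)$, in which $D=1+x-w-\xb q$. By Lemma~\ref{lem:bounds}, a candidate with $D>0$ lies in the convex set
\[ \mathcal C_x=\{(w,q):\ w\ge0,\ q\ge0,\ D\ge0,\ \xb\chi\le1/2\}. \]
On this set $\rho$ is nonincreasing in $w$ and $q$. So the right side of~\eqref{eq:w} is nondecreasing in $q$, the right side of~\eqref{eq:q} is nondecreasing in $w$, and both are nonincreasing in $R$.

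Let $L$ be admissible for $R$, and let $L'\le L$ and $R'\ge R$. Subtract the solution for $(L',R')$ from the solution for $(L,R)$. The difference is nonnegative at $\ell=L'$. While both have $D>0$, it solves a linear system with nonnegative off-diagonal coefficients and nonnegative forcing, so it stays nonnegative. Hence the $D$ of $(L',R')$ is at least the $D$ of $(L,R)$, and $L'$ is admissible for $R'$. Taking $L'=L$ also gives $\tau(L,R')\ge\tau(L,R)$. Small $L$ are admissible, and admissibility is an open condition in $(L,R)$. This proves the first two claims.

Finally, $(\partial_Lw,\partial_Lq)$ solves a homogeneous linear system with nonnegative off-diagonal coefficients. At $\ell=L$ it equals $(\dot w,\dot q)=(j(1-\xb/N),\,j/N)$. Both coordinates therefore stay positive, and so does $\partial_Lu=\partial_Lw+\xb\,\partial_Lq$.
\end{proof}

For Lemma~\ref{lem:duration} we need some inequalities between functions of $(x,u,q)$. Along a candidate, any such function $\Phi$ has $\dot\Phi=\Dr\Phi-\rho\,\Nr\Phi$, where
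\[ \Dr=x\,\partial_x+S\,\partial_u+G\,\partial_q,\qquad\Nr=u\,\partial_u+q\,\partial_q . \]
Let $y=1+q=N\chi$, and define
\begin{gather*}
P=1+x-xu=D+\xb u=xD+1-x^2,\qquad b=\frac{G}{(n-1)\chi}=\frac1N+\frac{2nq}{n^2-1},\\
A_*=S-\Nr S=j-\frac{qu}N,\qquad B_*=G-\Nr G=\frac jN-\frac{2nq^2}{N^2}.
\end{gather*}
The invariant region is built from the function
\[ p=3\xb\quad(n=2),\qquad\qquad p=\min\Big\{\frac{2n\xb}{n-1},\ \frac{P}{(n-1)\chi}\Big\}\quad(n\ge3), \]
and we put $\Omega=D/p$. When $n\ge3$, derivatives of $p$ and $\Omega$ at a point refer to any one branch that attains the minimum there.

\begin{lemma}\label{lem:algebra}
Suppose that $0<x<1$, $D>0$, and the inequalities of Lemma~\ref{lem:bounds} hold. Then
\begin{equation}\label{eq:star}
\Omega-\Nr\Omega\ge A_*,\qquad b\Omega-\Nr(b\Omega)\ge B_*,
\end{equation}
and, with $E^+=\max\{E,0\}$,
\begin{equation}\label{eq:delta}
\Delta:=1-\chi+\frac{\chi E}D-\frac{bE^+}N-\frac{2+\Dr p}p>0 .
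\end{equation}
\end{lemma}

\begin{proof}
We begin with three facts. First, $p\le(1+x)/j$. Second, $b\le y/(n-1)$, because $(n-1)\chi\le1$. Third, $bD\le y$. For $n\ge3$ the third fact follows from the second and $D\le2$. For $n=2$ we have $y\le3-D$, so
\[ \frac{bD}y=D\Big(\frac43-\frac1y\Big)\le D\Big(\frac43-\frac1{3-D}\Big)=1-\frac{(2D-3)^2}{3(3-D)}\le1 . \]

\emph{Case 1: $p=c\xb$, where $c=3$ if $n=2$ and $c=2n/(n-1)$ otherwise.}
Here $\Omega-\Nr\Omega=(1+x)/p\ge j\ge A_*$. Since $\Nr b=b-1/N\ge0$ and $D\le1+x$,
\[ b\Omega-\Nr(b\Omega)=\frac{b(1+x)-(b-1/N)D}p\ge\frac{1+x}{Np}\ge\frac jN\ge B_* . \]
This proves~\eqref{eq:star}. Next, $\Dr p/p=-x/\xb$, so $\xb\Delta=1-2/c-\Psi$, where
\[ \Psi=\xb\chi\Big(1-\frac ED\Big)+\frac{\xb\,bE^+}N . \]
If $E\ge0$, then $bD\le y$ gives $\Psi\le\xb\chi$.

Let $n\ge3$. We need $\Psi<1/n$. For $E\ge0$ this follows from $\xb\chi<1/n$. For $E<0$,
\[ \Psi=\chi\xb\,(2-n\xb/D)\le\chi D/n<1/n . \]

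Let $n=2$. We need $3\Psi<1$, and Lemma~\ref{lem:bounds} gives $y\le(3-D)/(1+\xb)$. If $E<0$, then
\[ 3\Psi\le\frac{2\xb}{1+\xb}\cdot\frac{(3-D)(D-\xb)}D\le\sqrt{\xb}\,\big(\sqrt3-\sqrt{\xb}\big)^2\le\frac{4\sqrt3}9<1 . \]
If $E\ge0$, then $3\Psi\le\xb y$, so we may assume $\xb y\ge1$. This forces $D\le2-1/\xb\le\xb<1$, and hence $E\ge D$. Using $b\le y$,
\[ 3\Psi=\xb y\Big[1-\frac ED\Big(1-\frac{bD}y\Big)\Big]\le\xb yD\le\frac{D(3-D)}2<1 . \]

\emph{Case 2: $n\ge3$ and $p=P/((n-1)\chi)$.}
Put $\omega=D/P\in(0,1]$, so that $\Omega=jy\omega$ and $b\Omega=G\omega$. We have
\[ -\Nr\omega=\frac{\xb u(1+x)}{P^2}\ge\frac{\xb u}P=1-\omega . \]
For $\Phi=jy$ and for $\Phi=G$, both $\Phi$ and $\Nr\Phi$ are nonnegative. Therefore
\[ \Phi\omega-\Nr(\Phi\omega)\ge\Phi-\omega\,\Nr\Phi\ge\Phi-\Nr\Phi . \]
The right side equals $j\ge A_*$ for the first choice and $B_*$ for the second. This proves~\eqref{eq:star}.

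Since this branch attains the minimum, $P\le2n\xb\chi$. Also $2n\chi\le2n/(n-x)\le6/(3-x)\le2+x$. It follows that
\begin{equation}\label{eq:active}
D\le P\le3\xb,\qquad 0\le E\le n\xb,\qquad xD=P-\xb(1+x)\le\xb .
\end{equation}
From $P-\Dr P=1+x^2+x\chi E$ and $\Dr\chi/\chi=(2n\chi-1)/N$ we obtain
\[ NP\Delta=yE\Big(\frac PD+x\Big)+N(1+x^2)-2(n-1)y+P\big[(n-1)\chi-1-bE\big]. \]
In the term $N(1+x^2)$ we use $N\ge(n-x)y+D$, from Lemma~\ref{lem:bounds}. We then expand, using $P/D=1+\xb u/D$ and $(2+E)/N=\xb+u/N$. The result is
\begin{equation}\label{eq:expand}
\begin{split}
NP\Delta\ge{}&\xb^2+(2x-1)\xb u+\frac{ny\xb^2u}D\\
&-\frac{Pu}N+q\Big[\xb(1+x^2)-2xD+P\Big(j-\frac{2nE}{n^2-1}\Big)\Big].
\end{split}
\end{equation}
For the first line, $P\le2n\xb\chi$ gives
\[ \frac{ny\xb}D\ge\frac{NP}{2D}\ge2+\frac{2\xb u}D\ge2+\xb u . \]
By~\eqref{eq:active} and $n\ge3$, the second line of~\eqref{eq:expand} is at least
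\[ -\frac{Pu}4+q\Big[\frac P2-\xb\Big(1+\frac{9P}4\Big)\Big]. \]
This is affine in $q$, and $0\le q\le u/2$. At $q=0$ it is at least $-3\xb u/4$. At $q=u/2$ it equals $-\xb u(4+9P)/8$. As $P\le1+x$, both values are at least $-\xb u(13+9x)/8$. Combining the two lines,
\[ \frac{NP\Delta}{\xb}\ge\xb+(2x-1)u+u(2+\xb u)-\frac{u(13+9x)}8=\xb\Big(1-\frac{5u}8+u^2\Big)+\frac{xu}4>0 .\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:duration}]
Fix an admissible $L$. Let $J=\partial_Lu$ and $H=\partial_Lq$, which are positive by Lemma~\ref{lem:order}. Let
\[ \Lambda(\ell)=\partial_L\int_\ell^LD^2e^{\ell'}d\ell',\qquad h=x\Lambda/D^2 . \]
Then $\partial_L\tau=\Lambda(0)$. At $\ell=L$ we have $h=1$, $J=j$ and $H=j/N$. Write $G'=dG/dq$. Differentiating~\eqref{eq:ode} in $L$ gives
\[ \dot\Lambda=-\frac{2DJ}x,\qquad \dot J=(\chi-\rho)J+\frac ENH-Ru\dot\Lambda,\qquad \dot H=(G'-\rho)H-Rq\dot\Lambda . \]
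Where $\Lambda>0$, define the positive quantities
\[ A=\frac{J+R\Lambda u}h,\qquad B=\frac{H+R\Lambda q}h . \]
Using $R\Lambda=\rho h$ and $\dot D=-\chi E+\rho u$, we find that $M:=\dot h/h=1+2(\chi E-A)/D$, and
\[ \dot A=(\chi-M)A+\frac ENB-\rho(A-A_*),\qquad \dot B=(G'-M)B-\rho(B-B_*). \]

We claim that on $(0,L]$,
\begin{equation}\label{eq:claim}
\Lambda>0,\qquad A\le\Omega,\qquad B\le b\Omega .
\end{equation}
This holds at $\ell=L$, where $\Omega=(1+x)/p\ge j$ and $b=1/N$. Let $\ell_0$ be the infimum of those $\ell$ for which~\eqref{eq:claim} holds on $[\ell,L]$, and suppose that $\ell_0>0$. Wherever~\eqref{eq:claim} holds we have $h\ge J/\Omega$. So $h(\ell_0)>0$, and by continuity~\eqref{eq:claim} holds at $\ell_0$. Fix a branch of $p$ that attains the minimum at $\ell_0$. At that point,
\[ M\ge1+\frac{2\chi E}D-\frac2p,\qquad\frac{\Dr\Omega}\Omega=-\frac{\chi E}D-\frac{\Dr p}p . \]
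If $A=\Omega$ at $\ell_0$, then $EB\le bE^+\Omega$, and Lemma~\ref{lem:algebra} gives
\[ \dot A-\dot\Omega\le-\Delta\,\Omega-\rho\,(\Omega-\Nr\Omega-A_*)<0 . \]
If $B=b\Omega$ at $\ell_0$, we use $G'-\Dr b/b=\Dr\chi/\chi\le\chi$. Lemma~\ref{lem:algebra} then gives
\[ \dot B-(b\Omega)\dot{}\ \le-\Delta\,b\Omega-\rho\,\big(b\Omega-\Nr(b\Omega)-B_*\big)<0 . \]
Thus both inequalities persist slightly below $\ell_0$ for the chosen branch. They then hold for $\Omega$ itself, which is at least as large. This contradicts the choice of $\ell_0$ and proves~\eqref{eq:claim}.

Letting $\ell\downarrow0$ gives $\partial_L\tau\ge0$. Equation~\eqref{eq:ode} is analytic, so $\tau$ is analytic in $L$ on $(0,L^*(R))$. It is not constant, since it is positive and tends to $0$ with $L$. Hence it is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:order} and~\ref{lem:duration}, $\tau(\cdot,R)$ is a bijection from $(0,L^*(R))$ onto $(0,\Theta_n(R))$. Lemma~\ref{lem:bijection} gives the first claim. The function $\Theta_n$ is nondecreasing by Lemma~\ref{lem:order}. It is lower semicontinuous, because $\tau$ is continuous on the open set of admissible pairs. So $\{\kappa>0:\kappa T<\Theta_n(r/\kappa)\}$ is an interval of the form $(0,\kappa^*)$, which grows with $r$ and shrinks with $T$.
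\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:size}}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\emph{(a), lower bound.} If $u\le1$, then $D\ge x$, so $E<(n-x)\xb$. Lemma~\ref{lem:bounds} then gives $S<1$. Also $D^2/x=(1-u+x)^2/x\ge4(1-u)$.

Suppose $R\ge1$. At $u=1/2$ we have $\rho u\ge R>S$. So every candidate has $u<1/2$ and $D>1/2$, and $\Theta_n(R)=\infty$. Hence $\kappa^*\ge r$.

Now suppose $\Theta_n(R)<2$ for some $R$. While $u\le1$, the dot derivative of $2(1-u)^2$ is at least $-4(1-u)\ge-D^2/x$. So every admissible candidate has $u<1$ and $2(1-u)^2\ge2-\Theta_n(R)$. This bounds $D$ away from zero uniformly in $L$. By continuous dependence $L^*(R)=\infty$, and then $\Theta_n(R)=\infty$, a contradiction. Hence $\kappa^*\ge2/T$.

\emph{(a), upper bound.} Consider an equilibrium, and let
\[ F(q)=N\log\frac{2n-1/\chi}{n-1}. \]
Then $F(0)=0$ and $F'=1/G$. So $F$ is concave, $qF'\le F$, and $\dot F\ge1-\rho F$. Since $1/\chi>n-1$, integrating gives
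\begin{equation}\label{eq:info}
\int_0^Te^{-rt}\,d\ell_t\le F\big(q|_{\ell=0}\big)<N\log\frac N{n-1}\le\log27 .
\end{equation}
Let $t_0=1/\max\{r,1/T\}$. On $[0,t_0]$ we have $e^{-rt}\ge1-t/t_0$. Since $a\ge1/2$, equation~\eqref{eq:x} gives $\ell_t\ge\log(\kappa t/4)$. So the left side of~\eqref{eq:info} is at least
\[ \frac1{t_0}\int_0^{t_0}\ell_t\,dt\ge\log\frac{\kappa t_0}4-1 . \]
Thus $\kappa t_0<108e<294$.

\emph{(b).} By~\eqref{eq:info}, the equilibrium value of $L$ is at most $e^{rT}\log27$. Take any sequence $\kappa\uparrow\kappa^*$ along which $L$ converges. The candidates are uniformly bounded, so they converge to a candidate with $D\ge0$ and duration $\kappa^*T$. It is not admissible, by Theorem~\ref{thm:main}, so its $D$ vanishes somewhere. At a zero with $\ell>0$ we would have $\dot D=-n\chi\xb<0$, contradicting $D\ge0$. Hence $D(0)=0$ in the limit, and $a_0\to\infty$.

\emph{(c).} For $R=0$ and $n\to\infty$, system~\eqref{eq:ode} converges locally uniformly to $\dot u=1+\xb q$, $\dot q=0$. The limiting candidate has $q=0$, $u=L-\ell$ and $D=1+e^{-\ell}+\ell-L$. The minimum of $D$ on $[0,L]$ is $2-L$. By continuous dependence, $L^*(0)\to2$ and
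\[ T\kappa^*=\Theta_n(0)\to\int_0^2(\ell-1+e^{-\ell})^2e^\ell\,d\ell=2\sinh2-4 . \]
For general $L$, the duration of the limiting candidate is $2\sinh L+2L-2L^2$, as stated in the introduction.
\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:ext}}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
By~\eqref{eq:filter}, $\int_0^\infty a^2k^2\le k_0/n$. For bounded $\beta$, Cauchy--Schwarz gives $\int_s^t|ak\beta|\le C\sqrt{t-s}$. So $K$ is a bounded operator on $L^2(e^{-rt}dt)$, and $\int_s^\infty\mathcal E(s,t)\,dt$ is bounded in $s$. Steps 1 and 3 in the proof of Lemma~\ref{lem:bijection} therefore yield~\eqref{eq:gamma} for $T=\infty$, and $v,q=O(k)$.

\emph{Necessary conditions.} Consider a bounded Markov equilibrium. Since $\mu_s$ and $d_s$ are orthogonal, $aD=1$ almost everywhere. Then $\mu_s$ has positive variance for $s>0$, so the first bracket in~\eqref{eq:gamma} vanishes too. As $D$ is bounded, $|a|$ is bounded away from zero. Hence $x\to0$, $(u,q)\to0$ and $D\to1$, and so $D>0$ throughout. We obtain a solution of the differential equations in~\eqref{eq:ode} on $[0,\infty)$ that vanishes at infinity. It determines the profile through~\eqref{eq:strategy}.

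\emph{Uniqueness.} As $\ell\to\infty$ and $(u,q)\to0$, we have $\rho\to\infty$, and the Jacobian of the right side of~\eqref{eq:ode} is $-\rho\,(\mathrm{Id}+o(1))$. So for large $\ell$, the distance between two such solutions does not increase as $\ell$ decreases. It tends to zero at infinity, and hence the solutions coincide.

\emph{Nonexistence.} By~\eqref{eq:integrals}, an equilibrium has $q\ge0$, and so $\beta>0$. For large $\ell$ it has $a-\beta=a(D+v)/N>0$, so $v\ge0$ there. As in Lemma~\ref{lem:bounds}, $v\ge0$ everywhere, and $(w,q)\in\mathcal C_x$. The comparison in the proof of Lemma~\ref{lem:order} shows that every candidate has $D$ at least as large as this solution does. So $\Theta_n(R)=\infty$, and $R\ge R_n$.

\emph{Existence.} Let $R>R_n$. Since $\tau\le4e^L$, every $L$ is admissible. As $L\to\infty$, the candidates increase to a bounded solution on $[0,\infty)$ with $D\ge0$. Recall that $S<1$ when $u\le1$. In the range $x\le R/8$ we have $\rho u\ge1$ at $u=1/2$, so every candidate has $u\le1/2$ there. Then $\dot u\le1-Ru/(4x)$, which gives $u\le4x/R$. Thus the limit vanishes at infinity.

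As in Theorem~\ref{thm:size}(b), the limit has $D>0$ for $\ell>0$. To treat $\ell=0$, compare it with the limit $(w',q')$ for some $R'\in(R_n,R)$. The difference $(w'-w,\,q'-q)$ is nonnegative. It solves a linear system with nonnegative off-diagonal coefficients and forcing $(R-R')D^2(w,q)/x$, which is positive for $\ell>0$. So $D(0)=2-w(0)>2-w'(0)\ge0$.

Now~\eqref{eq:strategy} defines bounded coefficients for all $t\ge0$. Since $v$ and $q$ are bounded and $\mathcal E(s,t)\to0$ as $t\to\infty$, they are given by~\eqref{eq:integrals}. Hence $\Gamma=0$. Integrating~\eqref{eq:square} over $[0,L]$ and letting $L\to\infty$ gives $I\ge0$. The profile is therefore an equilibrium.
\end{proof}

\end{document}
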